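\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Counting sum-distinct sets and vertices of the partition polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the polytope of partitions of $n$ has $\exp(\Theta(\log^2 n))$ vertices, which solves a problem of Shlyk, and we prove his conjecture that every convexity index occurs. The parts of a vertex form a set with distinct subset sums. Cameron and Erd\H{o}s placed the number of such subsets of $\{1,\dots,n\}$ between $n^{(1+o(1))\log_3n}$ and $n^{(1+o(1))\log_2n}$. We lower their upper bound to $n^{0.94\log_2n}$ for large $n$. We also show that $\log_3n$ is the exact threshold for the number of $k$-element sets of this kind to be $n^{k-o(k)}$. The proofs condition on the elements already chosen and follow a Riesz product uniformly in this conditioning. The optimal constants in the exponents remain undetermined.
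\end{abstract}

\maketitle

\section{Introduction and Statement of results}

A finite set $A$ of positive integers is {\it sum-distinct} if its $2^{|A|}$ subsets have different sums. We write $s(n)$ for the number of sum-distinct subsets of $\{1,\dots,n\}$, and $s_k(n)$ for the number of those with $k$ elements. Logarithms without a subscript are to base $2$, and we put
$$
\alpha:=\frac1{\log3}=0.6309\ldots.
$$
Estimating $s(n)$ is one of the additive counting problems raised by Cameron and Erd\H{o}s in 1990, together with those for sum-free sets and Sidon sets.

\begin{theorem}[Cameron and Erd\H{o}s \cite{CE}]\label{T:CE}
As $n\to\infty$, we have
$$
n^{(\alpha+o(1))\log n}\le s(n)\le n^{(1+o(1))\log n}.
$$
\end{theorem}

The lower bound comes from choosing $\log_3n$ elements greedily. The upper bound counts all sets with at most $(1+o(1))\log n$ elements. The powers of $2$ show that this bound on the size is attained, so a better estimate for $s(n)$ has to show that large sum-distinct sets are rare. We know of no earlier improvement of either constant.

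The same problem arises in the geometry of partitions. Identify a partition of $n$ with its vector of multiplicities $x=(x_1,\dots,x_n)$. The {\it partition polytope}, studied by Shlyk \cite{S1} as a relative of Gomory's corner polyhedra \cite{G}, is
$$
P_n:=\operatorname{conv}\left\{x\in\N_0^n: x_1+2x_2+\dots+nx_n=n\right\}.
$$
Let $v(n)$ be the number of its vertices. Every vertex is a {\it knapsack partition} in the sense of Ehrenborg and Readdy \cite{ER}, meaning that different submultisets of its parts have different sums. Let $\kappa(n)$ be the number of knapsack partitions of $n$. Shlyk recently obtained the following bound.

\begin{theorem}[Theorem 1 of \cite{S2} and its proof]\label{T:Shlyk}
We have $v(n)\le\kappa(n)\le n^{(1+o(1))\log n}$.
\end{theorem}

He left open whether $\log v(n)$ really has order $\log^2n$, as no lower bound of this order was known (\cite{S2}, Section 4). Our first result answers this question, and it also improves the upper bound. We set
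$$
\rho:=\log\frac83,\qquad \gamma:=1-\frac{(\rho-1)^2}{2\rho}=0.9391\ldots.
$$

\begin{theorem}\label{T:vertices}
As $n\to\infty$, we have
\begin{align*}
n^{(\frac12+o(1))\log n}&\le v(n)\le n^{(\gamma+o(1))\log n},\\
n^{(\alpha+o(1))\log n}&\le \kappa(n)\le n^{(\gamma+o(1))\log n}.
\end{align*}
In particular, $\log v(n)\asymp\log\kappa(n)\asymp\log^2n$.
\end{theorem}

For $0<g<n$, Gomory's {\it master corner polyhedron} $P(n,g)$ is the convex hull of the vectors $x\in\N_0^{n-1}$ with $\sum_i ix_i\equiv g\pmod n$.

\begin{corollary}\label{C:corner}
The bounds for $v(n)$ in Theorem \ref{T:vertices} also hold for the number of vertices of $P(n,g)$, uniformly in $0<g<n$.
\end{corollary}

The {\it convexity index} of a partition of $n$ that is not a vertex is the least number of other partitions of $n$ of which it is a convex combination. Shlyk conjectured that each index $h\ge2$ occurs once $n$ is large enough, and he found examples for $h\le5$ (see \cite{S2}, Sections 1.2 and 3). We prove the conjecture and find the order of the largest index.

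\begin{theorem}\label{T:index}
If $n$ is sufficiently large, then every integer $h$ with $2\le h\le\frac1{10}\log n$ is the convexity index of some partition of $n$, and no partition of $n$ has index greater than $\log(n+1)$.
\end{theorem}

Theorem \ref{T:index} and the lower bounds in Theorem \ref{T:vertices} come from elementary constructions. The upper bounds in Theorem \ref{T:vertices} rest on the next result, which shows that the upper bound of Cameron and Erd\H{o}s is not sharp.

\begin{theorem}\label{T:count}
As $n\to\infty$, we have $s(n)\le n^{(\gamma+o(1))\log n}$.
\end{theorem}

Our last result locates the size at which sum-distinct sets become rare. It is the size at which the greedy count stops.

\begin{theorem}\label{T:threshold}
For every $\eps>0$ there is a $\delta>0$ such that, for all sufficiently large $n$,
$$
s_k(n)\le n^{(1-\delta)k}\qquad\text{whenever }k\ge(1+\eps)\log_3n.
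$$
For $k=k(n)\ge1$, we have $s_k(n)=n^{(1-o(1))k}$ if and only if $k\le(1+o(1))\log_3n$.
\end{theorem}

\begin{remark}
Theorem \ref{T:threshold} says that $(1+\eps)\log_3n$ random integers up to $n$ are sum-distinct with probability at most $\exp(-c_\eps\log^2n)$. A second moment argument, of the kind used by Erd\H{o}s and R\'enyi \cite{ERe} for random subset sums, saves only a power of $n$. Such a saving has no effect on the exponents in Theorem \ref{T:CE}.
\end{remark}

\begin{remark}
Theorems \ref{T:count} and \ref{T:threshold} fall short of a full solution of the problem of Cameron and Erd\H{o}s. We do not determine the limit of $\log s(n)/\log^2n$, or of $\log v(n)/\log^2n$, and we do not prove that these limits exist.
\end{remark}

Section \ref{S:prelim} collects the counting and Fourier analytic tools. In Section \ref{S:knapsack} we recall how vertices are related to sum-distinct sets. Section \ref{S:Riesz} contains the two main propositions, and we deduce the theorems in Section \ref{S:proofs}. Section \ref{S:gap} comments on the gap that remains.

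\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

Throughout, $p$ is an odd prime, $G:=\Z/p\Z$, and $\ell:=\log p$. For $x\in G$ we put
$$
e(x):=\exp\left(\frac{2\pi ix}{p}\right),\qquad c(x):=\cos\left(\frac{2\pi x}{p}\right).
$$
For $w:G\to\mathbb C$ we write $\widehat w(x):=\sum_{\xi\in G}w(\xi)e(\xi x)$ and $\|w\|_2^2:=\sum_{\xi\in G}|w(\xi)|^2$. Parseval's identity reads $\|\widehat w\|_2^2=p\|w\|_2^2$. We also write $u_+:=\max\{u,0\}$.

\subsection{Reduction modulo a prime}

A {\it signed sum} of a sequence $(a_1,\dots,a_k)$ is a sum $\sum_j\sigma_ja_j$ with all $\sigma_j\in\{-1,0,1\}$. A sequence in $G$ is {\it dissociated} if no signed sum with $\sigma\neq0$ vanishes. Its subset sums are then distinct, so $k\le\ell$. Let $D_k(p)$ be the number of dissociated sequences of length $k$.

\begin{lemma}\label{L:transfer}
For $n\ge2$, let $p$ be a prime with $2n\log n<p\le4n\log n$. Then $s_k(n)\le D_k(p)$ for every $k$.
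\end{lemma}

\begin{proof}
A sum-distinct $k$-element subset of $\{1,\dots,n\}$ satisfies $2^k\le\frac{n(n+1)}2+1\le n^2$. Its nontrivial signed sums are therefore nonzero integers of absolute value at most $2n\log n<p$.
\end{proof}

Such a prime exists by Bertrand's postulate, and it satisfies $\ell\sim\log n$.

\subsection{Counting by conditioning}

We reveal a sequence one term at a time, and we record which terms fall into a small set determined by their predecessors. Encodings of this type go back to Kleitman and Winston \cite{KW}.

A {\it rule of depth} $y\ge0$ is a map $C$ that assigns to each finite sequence in $G$ a subset of $G$ with at most $2^{-y}p$ elements. The term $a_j$ of a sequence is {\it constrained} by $C$ if $a_j\in C(a_1,\dots,a_{j-1})$, and {\it free} otherwise.

\begin{lemma}\label{L:encoding}
Let $C_1,\dots,C_M$ be rules of depths $y_1,\dots,y_M$. For $a\in G^k$, let $d_j(a)$ be the largest $y_i$ such that $a_j$ is constrained by $C_i$, with $d_j(a):=0$ if there is none. Then for any real $Y$,
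$$
\#\Big\{a\in G^k:\sum_{j=1}^kd_j(a)\ge Y\Big\}\le(M+1)^kp^k2^{-Y}.
$$
\end{lemma}

\begin{proof}
Label each position $j$ with an index $i(j)$ attaining $d_j(a)$. If $a_j$ is free for all the rules, use the label $0$, and put $y_0:=0$. There are at most $(M+1)^k$ labelings. Given the labeling and $a_1,\dots,a_{j-1}$, there are at most $2^{-y_{i(j)}}p$ choices for $a_j$.
\end{proof}

Most of our small sets have the following form. For $w:G\to\mathbb C$ and $T>0$, let
$$
\cL_T(w):=\left\{x\in G:|\widehat w(x)|>T\|w\|_2\right\}.
$$
Parseval's identity gives
\begin{equation}\label{E:large}
|\cL_T(w)|\le \frac p{T^2}.
\end{equation}

\subsection{A sumset inequality}

We use the following inequality of Woodall and of Hajela and Seymour.

\begin{lemma}[\cite{HS,W}]\label{L:cube}
If $U,V\subset\{0,1\}^r\subset\Z^r$, then $|U+V|\ge(|U||V|)^{\frac12\log3}$.
\end{lemma}

\begin{lemma}\label{L:return}
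Let $B\subset G$ have $\beta p$ elements, and let $b_1,\dots,b_r\in G$. Then at least $\beta^23^r$ vectors $\sigma\in\{-1,0,1\}^r$ satisfy $\sum_j\sigma_jb_j\in B-B$.
\end{lemma}

\begin{proof}
By averaging, there is an $x\in G$ such that
$$
U:=\Big\{u\in\{0,1\}^r:\sum_ju_jb_j\in x+B\Big\}
$$
has at least $\beta2^r$ elements. Every $\sigma\in U-U$ has the required property. Lemma \ref{L:cube} with $V=(1,\dots,1)-U$ gives $|U-U|\ge\beta^{\log3}3^r\ge\beta^23^r$.
\end{proof}

\section{Knapsack partitions and the work of Gomory and Shlyk}\label{S:knapsack}

The link between vertices and sum-distinct sets is the following midpoint argument, used by Gomory \cite{G} and by Shlyk \cite{S2}.

\begin{lemma}\label{L:knapsack}
A partition of $n$ that is not a knapsack partition has convexity index $2$. A knapsack partition $x$ of $n$ satisfies $\prod_i(x_i+1)\le n+1$. Moreover,
$$
v(n)\le\kappa(n)\le(n+1)^2s(n).
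$$
\end{lemma}

\begin{proof}
If $u\ne u'$ are submultisets of $x$ with the same sum, then $x$ is the midpoint of the partitions $x\pm(u-u')$. Otherwise the $\prod_i(x_i+1)$ submultisets have different sums in $\{0,\dots,n\}$, and the support of $x$ is sum-distinct. For a given support of size $d$, the number of possible multiplicity vectors is at most
$$
\sum_{m_1,\dots,m_d\ge2}\left(\frac{n+1}{m_1\cdots m_d}\right)^2\le(n+1)^2.
$$
This gives the last inequality.
\end{proof}

We also need the greedy count behind the lower bound in Theorem \ref{T:CE}.

\begin{lemma}\label{L:greedy}
If $3^k\le N$, then $s_k(N)\ge\frac1{k!}\left(\frac{2N}3\right)^k$.
\end{lemma}

\begin{proof}
Choose the elements in turn. Each has to avoid the at most $3^{k-1}\le\frac N3$ signed sums of its predecessors.
\end{proof}

\section{Conditioned Riesz products}\label{S:Riesz}

For $b_1,\dots,b_i\in G$, consider the normalized Riesz product
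\begin{equation}\label{E:Riesz}
F(\xi):=\prod_{j=1}^i\frac{1+c(\xi b_j)}2.
\end{equation}
It satisfies $0\le F\le1$ and $F(0)=1$. Expanding the product shows that $\widehat F$ is supported on the signed sums of $b_1,\dots,b_i$. Hence
\begin{equation}\label{E:zero}
\sum_{\xi\in G}F(\xi)e(\xi x)=0\qquad\text{if $x$ is not a signed sum of }b_1,\dots,b_i.
\end{equation}
The frequency $\xi=0$ contributes $1$ to this sum. We show that, after enough free terms, the other frequencies can cancel this contribution only when the next term is constrained.

Both rules below are defined recursively. Given $a_1,\dots,a_{j-1}$, the values of the rule on shorter sequences determine which of these terms are free. The set $C(a_1,\dots,a_{j-1})$ is then defined in terms of the subsequence of free terms.

\subsection{Rules of arbitrary depth}

\begin{proposition}\label{P:deep}
Fix $0<\eta<\frac18$, and put $\theta:=\frac38+\eta$. For every $y\ge0$ there is a rule of depth $y$ under which each dissociated sequence has at most
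$$
\frac{\ell+y}{\log(1/\theta)}+O_\eta(1)
$$
free terms.
\end{proposition}

\begin{proof}
Let $T:=\sqrt{3\cdot2^y}$ and $H:=\lceil T^2/\eta^2\rceil$. Suppose that the free terms so far are $b_1,\dots,b_i$, and let $F_i$ be their Riesz product \eqref{E:Riesz}. We define sets of frequencies, starting from $\Gamma_0:=\{0\}$. The set $\Gamma_{i+1}$ is obtained from $\Gamma_i$ by adding the $H$ frequencies outside $\Gamma_i$ at which $F_i$ is largest. Ties are broken by a fixed order, and if fewer than $H$ frequencies remain, then we add them all. Thus $\Gamma_{i+1}$ is determined by $b_1,\dots,b_i$.

Let $R_i$ equal $F_i$ outside $\Gamma_{i+1}$ and $0$ on $\Gamma_{i+1}$. The rule assigns the set
$$
\left\{x\in G:\ x\in\cL_T(R_i)\ \text{ or }\ x\in\cL_T\left(R_i^2\right)\ \text{ or }\ 2x\in\cL_T\left(R_i^2\right)\right\}.
$$
Since $p$ is odd, \eqref{E:large} shows that this set has at most $3p/T^2=2^{-y}p$ elements.

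Now take a dissociated sequence, and put
$$
E_i:=\sum_{\xi\notin\Gamma_i}F_i(\xi)^2,\qquad S_i:=\sum_{\xi\in\Gamma_i}F_i(\xi).
$$
Suppose that there is a further free term $b=b_{i+1}$.

We first bound $E_{i+1}$. The choice of $\Gamma_{i+1}$ gives $\max R_i^2\le E_i/H$, and hence $\|R_i^2\|_2\le E_i/\sqrt H$. Since $b$ is free, we obtain
$$
\Big|\sum_\xi R_i(\xi)^2c(m\xi b)\Big|\le\frac{TE_i}{\sqrt H}\le\eta E_i\qquad\text{for }m\in\{1,2\}.
$$
It follows that
$$
E_{i+1}=\sum_\xi R_i(\xi)^2\left(\frac38+\frac{c(\xi b)}2+\frac{c(2\xi b)}8\right)\le\theta E_i.
$$
By induction, $E_i\le p\theta^i$.

We next bound $S_{i+1}$. The Cauchy--Schwarz inequality gives
$$
\sum_{\xi\in\Gamma_{i+1}}F_i(\xi)\le S_i+\sqrt{HE_i}.
$$
As the sequence is dissociated, \eqref{E:zero} applies with $x=b$. Taking real parts and using $b\notin\cL_T(R_i)$, we find that
$$
\sum_{\xi\in\Gamma_{i+1}}F_i(\xi)c(\xi b)=-\sum_\xi R_i(\xi)c(\xi b)\le T\sqrt{E_i}\le\sqrt{HE_i}.
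$$
The average of the left-hand sides of the last two displays is $S_{i+1}$, so
$$
S_{i+1}\le\frac{S_i}2+\sqrt{Hp\theta^i}.
$$
Since $S_0=1$ and $\sqrt\theta>\frac35$, induction yields $S_i\le10\sqrt{Hp\theta^i}$.

On the other hand, $S_i\ge F_i(0)=1$. A dissociated sequence with $i$ free terms therefore satisfies $\theta^{-i}\le100Hp$. As $\log H=y+O_\eta(1)$, the proposition follows.
\end{proof}

\subsection{Rules of small depth}

The number $\frac38$ above is the mean square of $\frac12(1+\cos t)$. To reach the threshold $\log_3p$ we use $\frac13(1+2\cos t)$ instead, whose mean square is $\frac13$. This factor changes sign, so the bound $S_i\ge1$ is lost. We recover positivity by keeping only those signed sums that are almost periods of a short Riesz product. We begin with a decay estimate which applies to both kinds of factor.

\begin{lemma}\label{L:decay}
Let $\phi(x)=\sum_{|m|\le P}u_me(mx)$ be nonnegative on $G$, where $u_m=u_{-m}\ge0$, $\sum_mu_m=1$, and $0<u_0<1$. Let $T\ge1$ and $r:=\lceil\ell/\log(1/u_0)\rceil$. For $b_1,\dots,b_r\in G$, put $w_i(\xi):=\prod_{j\le i}\phi(\xi b_j)$. Suppose that
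$$
mb_{i+1}\notin\cL_T(w_i)\qquad\text{for }1\le m\le P\text{ and }0\le i<r.
$$
Then $\sum_\xi w_r(\xi)=O(T^2)$, where the constant depends only on $u_0$.
\end{lemma}

\begin{proof}
Put $W_i:=\sum_\xi w_i(\xi)$. Since $0\le w_i\le1$, we have $\|w_i\|_2\le\sqrt{W_i}$. Hence
$$
W_{i+1}=\sum_{|m|\le P}u_m\widehat{w_i}(mb_{i+1})\le u_0W_i+T\sqrt{W_i}\le\left(\sqrt{u_0W_i}+\frac T{\sqrt{u_0}}\right)^2.
$$
Iterating from $W_0=p$ gives
$$
\sqrt{W_r}\le\sqrt{pu_0^r}+\frac{T}{\sqrt{u_0}\left(1-\sqrt{u_0}\right)},
$$
and $pu_0^r\le1$.
\end{proof}

\begin{proposition}\label{P:shallow}
For every $\eps>0$ there is a $\delta>0$ with the following property. For all sufficiently large $p$, there is a rule of depth $\delta\ell$ under which each dissociated sequence has at most $(\alpha+\eps)\ell$ free terms.
\end{proposition}

\begin{proof}
Choose $P\ge2$ with $\binom{2P}P4^{-P}\le2^{-3/\eps}$, and assume that $p>P$. Put
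$$
\delta:=\frac{\eps}{105(4P+1)},\qquad T:=\sqrt{Pp^\delta}.
$$
Implied constants in this proof depend only on $\eps$. The rule has three stages, according to the number of free terms seen so far.

\smallskip
\noindent{\it Stage 1.} Take $\phi(x)=\left(\frac{1+c(x)}2\right)^P$ in Lemma \ref{L:decay}, so that $u_0=\binom{2P}P4^{-P}$. After $i$ free terms, the rule assigns the set
\begin{equation}\label{E:stage}
\left\{x\in G: mx\in\cL_T(w_i)\text{ for some }1\le m\le P\right\},
\end{equation}
where $w_i$ is formed from these terms. By \eqref{E:large}, this set has at most $Pp/T^2=p^{1-\delta}$ elements. The stage ends after $\lceil\ell/\log(1/u_0)\rceil\le\frac\eps3\ell+1$ free terms.

Let $F$ be the Riesz product of these terms. Lemma \ref{L:decay} gives $\sum_\xi F(\xi)^P=O(p^\delta)$. We fix
$$
\Gamma:=\left\{\xi\in G:F(\xi)\ge p^{-4\delta}\right\}
$$
for the rest of the proof. Then $0\in\Gamma$, and
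\begin{equation}\label{E:Gamma}
|\Gamma|=O\left(p^{(4P+1)\delta}\right).
\end{equation}

\smallskip
\noindent{\it Stage 2.} We start a new product, now with $\phi(x)=\left(\frac{1+2c(x)}3\right)^2$ and $u_0=\frac13$, and again assign the sets \eqref{E:stage}. This stage ends after $\lceil\alpha\ell\rceil$ further free terms. Let $\mu$ be the probability distribution on $G$ of a signed sum of these terms, with coefficients chosen independently and uniformly from $\{-1,0,1\}$. The final product is $\widehat\mu^{\,2}$, so Lemma \ref{L:decay} gives
\begin{equation}\label{E:mu}
\|\widehat\mu\|_2=O(T).
\end{equation}

\smallskip
\noindent{\it Stage 3.} From now on, $F$ denotes the Riesz product of the free terms of Stage 1 together with those seen so far in Stage 3. New factors can only decrease $F$, so $F<p^{-4\delta}$ outside $\Gamma$ at all times. Define
$$
S:=\sum_{\xi\in\Gamma}F(\xi),\qquad \Delta(x):=\Bigg(\frac1S\sum_{\xi\in\Gamma}F(\xi)\big(1-c(\xi x)\big)\Bigg)^{\frac12},\qquad B:=\left\{x\in G:\Delta(x)\le\frac15\right\}.
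$$
We have $1\le S\le|\Gamma|$. Since $1-c(x)=\frac12|1-e(x)|^2$, the function $\Delta$ is even and subadditive.

Let $\nu$ equal $\mu$ on $B-B$ and $0$ elsewhere. Let $R$ equal $\widehat\nu F$ outside $\Gamma$ and $0$ on $\Gamma$. The rule assigns the set $B$ if $|B|\le p^{1-\delta}$, and the set $\cL_T(R)$ otherwise. In either case the set has at most $p^{1-\delta}$ elements, so the rule has depth $\delta\ell$.

\smallskip
We claim that in a dissociated sequence, each free term $b$ of Stage 3 lies outside the current set $B$. This is immediate if $|B|\le p^{1-\delta}$. Suppose then that $|B|>p^{1-\delta}$ and $b\in B$.

Every $z$ in the support of $\nu$ is a signed sum of terms of Stage 2. As the sequence is dissociated, $z+b$ is not a signed sum of the terms occurring in $F$. Summing \eqref{E:zero} over $x=z+b$ with weights $\nu(z)$, we obtain
\begin{equation}\label{E:split}
\sum_z\nu(z)\sum_{\xi\in\Gamma}F(\xi)e(\xi(z+b))=-\widehat R(b).
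\end{equation}
For $z\in B-B$ we have $\Delta(z+b)\le\frac35$. The real part of the inner sum is therefore
$$
S\left(1-\Delta(z+b)^2\right)\ge\frac12.
$$
Lemma \ref{L:return} gives $\sum_z\nu(z)\ge p^{-2\delta}$, so the left-hand side of \eqref{E:split} has real part at least $\frac12p^{-2\delta}$.

To bound the right-hand side, note that $0\le\nu\le\mu$, so $\|\widehat\nu\|_2\le\|\widehat\mu\|_2$ by Parseval's identity. Since $b\notin\cL_T(R)$, the estimate \eqref{E:mu} gives
$$
\big|\widehat R(b)\big|\le T\|R\|_2\le Tp^{-4\delta}\|\widehat\mu\|_2=O\left(p^{-3\delta}\right).
$$
For large $p$ this contradicts \eqref{E:split}, which proves the claim.

Each free term $b$ of Stage 3 thus multiplies $S$ by $1-\frac12\Delta(b)^2\le\frac{49}{50}$. Because $1\le S\le|\Gamma|$, it follows from \eqref{E:Gamma} that Stage 3 has at most
$$
35\log|\Gamma|\le\frac\eps3\ell+O(1)
$$
free terms. The three stages together have at most $(\alpha+\frac{2\eps}3)\ell+O(1)$ free terms, which is at most $(\alpha+\eps)\ell$ for large $p$.
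\end{proof}

\section{Proofs of the main results}\label{S:proofs}

In this section we write $L:=\log n$.

\subsection{Sum-distinct sets: the proofs of Theorems \ref{T:count} and \ref{T:threshold}}

Let $p$ be as in Lemma \ref{L:transfer}.

\begin{proof}[Proof of Theorem \ref{T:count}]
Fix $0<\eta<\frac18$ and $M\in\N$, and put $\rho_\eta:=-\log(\frac38+\eta)$. For $1\le i\le M$, let $C_i$ be the rule of depth $y_i:=i\ell/M$ given by Proposition \ref{P:deep}. If $a_j$ is constrained by $m$ of these rules, then $d_j(a)\ge m\ell/M$. Thus every dissociated sequence $a$ of length $k=\tau\ell$ satisfies
$$
\sum_{j=1}^kd_j(a)\ge\frac\ell M\sum_{i=1}^M\#\{j:a_j\text{ is constrained by }C_i\}\ge\frac{\ell^2}M\sum_{i=1}^M\left(\tau-\frac{1+i/M}{\rho_\eta}\right)_+-O_\eta(\ell).
$$
Here $\tau\le1$, so Lemma \ref{L:encoding} gives
$$
\frac{\log D_k(p)}{\ell^2}\le\tau-\frac1M\sum_{i=1}^M\left(\tau-\frac{1+i/M}{\rho_\eta}\right)_++O_{\eta,M}\left(\frac1\ell\right).
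$$
The main term is nondecreasing in $\tau$, and we may replace $\tau$ by $1$. We sum over $k\le\ell$, apply Lemma \ref{L:transfer}, and let $n\to\infty$. Letting $M\to\infty$ and $\eta\to0$ afterwards, we obtain
$$
\limsup_{n\to\infty}\frac{\log s(n)}{L^2}\le1-\int_0^{\rho-1}\left(1-\frac{1+u}\rho\right)du=1-\frac{(\rho-1)^2}{2\rho}=\gamma,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:threshold}]
Apply Proposition \ref{P:shallow} with $\frac{\alpha\eps}2$ in place of $\eps$, and let $\delta_0\ell$ be the depth of the resulting rule. Suppose that $k\ge(1+\eps)\alpha L$. For large $n$, a dissociated sequence of length $k$ has at least
$$
k-\left(1+\frac\eps2\right)\alpha\ell\ge\lambda k,\qquad \lambda:=\frac{\eps}{3(1+\eps)},
$$
constrained terms. Lemmas \ref{L:transfer} and \ref{L:encoding} give $s_k(n)\le2^kp^{(1-\delta_0\lambda)k}$. Since $p=n^{1+o(1)}$, the first assertion holds with $\delta=\frac12\delta_0\lambda$. This also proves the ``only if'' part of the second assertion.

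Now let $k\le(1+o(1))\log_3n$. As $s_k(n)\le n^k$, only a lower bound is needed. Put $t:=3\lceil(k-\log_3n)_+\rceil$, so that $t=o(k)$, and let $N:=\lfloor2^{-t}n\rfloor$. Since $3^{2/3}>2$, we have $3^{k-t}\le N$. If $A\subset\{1,\dots,N\}$ is sum-distinct, then so is
$$
\left\{2^j:0\le j<t\right\}\cup\left\{2^ta:a\in A\right\}.
$$
Lemma \ref{L:greedy} now gives $s_k(n)\ge s_{k-t}(N)\ge n^{(1-o(1))k}$.
\end{proof}

\subsection{Vertices: the proofs of Theorem \ref{T:vertices} and Corollary \ref{C:corner}}

The following observation is used in both of our constructions. Suppose that a partition $x$ of $n$ has a part $N>\frac n2$, and that $x$ is a convex combination of partitions $y$ of $n$ with positive coefficients. Then
\begin{equation}\label{E:face}
\text{each $y$ uses only parts that occur in $x$, and uses $N$ exactly once.}
\end{equation}
Indeed, multiplicities are nonnegative, and the numbers $y_N$ are at most $1$ and have weighted mean $1$.

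\begin{proof}[Proof of Theorem \ref{T:vertices}]
Both upper bounds follow from Lemma \ref{L:knapsack} and Theorem \ref{T:count}.

For the lower bound on $v(n)$, let $k:=\lfloor L-2\log L\rfloor$. For each $0\le i<k$, choose a positive odd multiple $a_i$ of $2^i$ with $a_i\le\frac n{4L}$. Then $N:=n-\sum_ia_i$ exceeds $\frac n2$. We claim that the partition $x$ with parts $a_0,\dots,a_{k-1},N$ is a vertex.

Write $x$ as a convex combination of partitions $y$ with positive coefficients. By \eqref{E:face}, each $y$ satisfies
\begin{equation}\label{E:parity}
\sum_{i=0}^{k-1}\left(y_{a_i}-1\right)a_i=0.
\end{equation}
Suppose inductively that $y_{a_j}=1$ for every $y$ and every $j<i$. Reducing \eqref{E:parity} modulo $2^{i+1}$ shows that each $y_{a_i}$ is odd, and hence at least $1$. These numbers have weighted mean $1$, so they all equal $1$. Thus every $y$ equals $x$, which proves the claim.

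For large $n$ there are at least $n/(2^{i+4}L)$ choices for $a_i$, and different choices give different partitions. Therefore
$$
\log v(n)\ge\sum_{i=0}^{k-1}(L-\log L-i-4)=\frac{L^2}2-O(L\log L).
$$

For the lower bound on $\kappa(n)$, let $m:=\lfloor\frac n{4L}\rfloor$ and $k:=\lfloor\log_3m\rfloor$. Take any sum-distinct $k$-element subset of $\{1,\dots,m\}$, and complete it to a partition of $n$ with one more part. This part exceeds the sum of the others, so the result is a knapsack partition. Lemma \ref{L:greedy} gives $\log\kappa(n)\ge\alpha L^2-O(L\log L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:corner}]
The permutation $i\mapsto n-i$ of the coordinates maps $P(n,g)$ onto $P(n,n-g)$, so we may assume that $g\ge\frac n2$. The face of $P(n,g)$ on which $\sum_iix_i$ is smallest is a copy of $P_g$. This gives the lower bound.

The midpoint argument in Lemma \ref{L:knapsack} shows that the submultisets of a vertex $x$ have different sums modulo $n$. Hence $x$ has sum-distinct support and $\prod_i(x_i+1)\le n$. As in that lemma, there are at most $n^2s(n)$ such vectors, and Theorem \ref{T:count} gives the upper bound.
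\end{proof}

\subsection{The convexity index: the proof of Theorem \ref{T:index}}

We first prove the upper bound. By Lemma \ref{L:knapsack}, a partition of index greater than $2$ is a knapsack partition, so it has $d\le\log(n+1)$ different parts. The partitions of $n$ that use only these parts lie in an affine space of dimension $d-1$. By Carath\'eodory's theorem, the index is at most $d$.

Now let $2\le h\le\frac L{10}$, and put $r:=h-1$ and $d:=3r+1$. We realize a lattice simplex with $h$ vertices and one further lattice point as a face of $P_n$. For $t\in\Z^r$, define
$$
z(t):=(z_0,\dots,z_r,\ t_1,\dots,t_r,\ -t_1,\dots,-t_r)\in\Z^d,
$$
where
$$
z_0:=-\sum_{j=1}^rt_j,\qquad z_i:=ht_i-\sum_{j=1}^rt_j\quad(1\le i\le r).
$$
The lattice $\Lambda:=\{z(t):t\in\Z^r\}$ contains every integer point of its real span. Each of its nonzero elements has at least three nonzero coordinates.

Let $\one:=(1,\dots,1)\in\Z^d$, and suppose that $\one+z(t)\ge0$. Then $1+z_0,\dots,1+z_r$ are $h$ nonnegative integers which have sum $h$ and are congruent modulo $h$. So either all of them equal $1$, or one equals $h$ and the others vanish. It follows that $\one+z(t)\ge0$ holds exactly for
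\begin{equation}\label{E:simplex}
t=0,\qquad t=\mathbf e_1,\ \dots,\ t=\mathbf e_r,\qquad t=-\mathbf e_1-\dots-\mathbf e_r,
\end{equation}
where the $\mathbf e_i$ are the standard basis vectors.

We next choose the parts. Let $K:=8^d$ and $Q:=4dK$. Choose $b_0,\dots,b_r,u_1,\dots,u_r$ independently and uniformly from $\{Q+1,\dots,Q+K\}$, and put
$$
w_i:=u_i+hb_i-\sum_{j=0}^rb_j,\qquad a:=(b_0,\dots,b_r,\ u_1,\dots,u_r,\ w_1,\dots,w_r).
$$
All coordinates of $a$ lie in $[\frac{3Q}4,\frac{5Q}4]$. Hence any $y\in\N_0^d$ with $a\cdot y=a\cdot\one$ satisfies $\sum_iy_i\le2d$. The number of $y\in\N_0^d$ with $\sum_iy_i\le2d$ is $\binom{3d}d<K$.

As the variables $b_j$ and $u_i$ range over $\R$, the vector $a$ ranges over the orthogonal complement of $\Lambda$. So if $y-\one\notin\Lambda$, then $a\cdot(y-\one)$ is a nonzero linear form in these variables, and it vanishes with probability at most $\frac1K$. By the union bound, we can fix $a$ such that
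\begin{equation}\label{E:generic}
\left\{y\in\N_0^d:a\cdot y=a\cdot\one\right\}=(\one+\Lambda)\cap\N_0^d.
\end{equation}
The coordinates of $a$ are distinct, since otherwise \eqref{E:generic} would give an element of $\Lambda$ with exactly two nonzero coordinates.

For large $n$ we have $a\cdot\one\le5d^28^d\le5L^2n^{9/10}<\frac n2$. Let $x$ be the partition of $n$ whose parts are the coordinates of $a$ together with $N:=n-a\cdot\one$. By \eqref{E:face} and \eqref{E:generic}, the other partitions that can occur in a convex representation of $x$ correspond to the $h$ nonzero vectors in \eqref{E:simplex}. These vectors sum to zero, and any $h-1$ of them are linearly independent. Thus $x$ has convexity index exactly $h$. \qed

\section{The remaining gap}\label{S:gap}

The proof of Theorem \ref{T:count} uses that doubling is a bijection of $G$. Some property of this kind is needed, because $(\Z/2\Z)^m$ has $2^{m^2-O(1)}$ ordered bases, all of them dissociated. In that group the analogue of the upper bound in Theorem \ref{T:CE} is sharp.

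For the integers, we expect that
$$
\log s(n)\sim\log\kappa(n)\sim\alpha\log^2n.
$$
Proposition \ref{P:shallow} is evidence for this, but it is not a proof. It shows that all but $(\alpha+\eps)\log p$ terms of a dissociated sequence are confined to sets of size $p^{1-\delta}$, where $\delta$ is small. The expected asymptotic formula would follow if these sets could be taken to have size $p^{\eps}$. Proposition \ref{P:deep} reaches smaller sets, but it allows more free terms. We leave open the determination of the constant, and likewise whether $\log v(n)\sim\frac12\log^2n$.

\end{document}
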